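# Near-Optimal Policies for Bandit Superprocesses with Bounded Preemption

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bandit superprocess, a planner divides time among $n$ independent Markov decision processes, called arms. Index rules are not optimal for this problem, and the known general polynomial-time guarantees are constant factors. For every fixed $r$, we give an efficient polynomial-time approximation scheme (EPTAS) for the best policy that works on each arm in at most $r$ uninterrupted sessions. This benchmark is the unrestricted optimum when every arm has at most $r$ decision stages. For $r=1$ it is the optimum of the irrevocable bandit problem.

The scheme covers discounted superprocesses, and finite-horizon Bayesian bandits with arbitrary priors and observation models. For irrevocable Bayesian bandits it improves the factor $1/2$ to $1-\epsilon$. For general finite-horizon superprocesses it uses a horizon that is longer by a factor $1+\epsilon$. Our method carries over the depth-dependent marking that Anari, Niazadeh, Saberi and Shameli introduced for laminar Bayesian online selection. We eliminate the sessions from last to first. Sessions that are likely to affect other arms are tracked exactly, and the rest are accounted for in expectation and rounded by a concentration argument. As a side result, we obtain an additive scheme for Pandora's box with multi-stage inspection.

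## 1. Introduction

How should a planner divide limited time among independent projects whose prospects become clear only as work proceeds? A laboratory screens compounds before it runs trials on a few of them. An oil company surveys sites before it decides where and how to drill. Each project can be paused and resumed, and each offers several ways to continue. This is the *bandit superprocess* of Nash [18] and Whittle [21]. Its best-known special case is the Bayesian multi-armed bandit.

If rewards are discounted and the projects offer no internal choices, the Gittins index gives an optimal policy [11]. The index theorem fails once the projects have choices or the horizon is finite. The usual remedy is a linear program that describes each project exactly and imposes the shared constraint in expectation. Rounding such programs gives constant-factor approximations in many settings [8, 13, 14, 17]. These programs have constant gaps, however [13, 17], so they cannot certify near-optimality.

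Approximation schemes are known when each project is handled once and never revisited, as in stochastic knapsack [4, 16] and in the dynamic programs of Fu, Li and Xu [10]. In those problems, the past matters only through a small shared state and the set of unused items. Once projects can be resumed, the planner also holds a large random inventory of paused projects, and she may choose among them using everything she has seen. To our knowledge, no approximation scheme was known for superprocesses even with two decision stages per project. We ask whether one exists.

### 1.1. Our contribution

A *session* of an arm is a maximal block of consecutive actions on that arm. Let $\mathrm{OPT}_r$ be the best expected reward of a policy that gives each arm at most $r$ sessions. Such a policy is otherwise fully adaptive, and the arms may be arbitrarily large. Two cases are of particular interest.

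- If no arm can take more than $r$ actions, then $\mathrm{OPT}_r$ is the optimum over all policies.
- If $r=1$, an arm that has been set aside is never played again. This is the *irrevocable* bandit problem of Farias and Madan [8], here with one play per step.

An EPTAS computes a policy within a factor $1-\epsilon$ of the benchmark in time $f(r,\epsilon)$ times a fixed polynomial in the input size.

> **Main Results.** *For every fixed $r$, there is an EPTAS for $\mathrm{OPT}_r$ in discounted bandit superprocesses and in finite-horizon Bayesian bandits. The same holds for general finite-horizon superprocesses if the horizon may be extended by a factor $1+\epsilon$.*

| Problem | Earlier guarantee | This paper |
|---|---|---|
| Irrevocable Bayesian bandits | $1/8$ [8], $1/2-\epsilon$ [13, 17] | $1-\epsilon$ |
| Bayesian bandits with $r\ge2$ sessions per arm | $1/2-\epsilon$ [13] | $1-\epsilon$ |
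| Discounted superprocesses with $r$ stages | optimal only under Whittle's condition [21] | $1-\epsilon$ |
| Finite-horizon superprocesses with $r$ stages and preemption | $1/12$ with horizon $T$ [17] | $1-\epsilon$ with horizon $(1+\epsilon)T$ |

The factors of [8, 13], and the factor $1/12$ of [17], hold even against policies that preempt without limit on arms of any depth. We do not obtain a scheme against that benchmark. Our function $f$ is a tower of exponentials of height $O(r)$, so the results concern approximability and are not practical algorithms.

We also treat search with inspection costs. For values in $[0,1]$, at most $k$ selections, and a constant number of inspection stages per alternative, we come within $\epsilon k$ of the optimal utility.

### 1.2. Overview of the techniques

We start from an idea of Anari, Niazadeh, Saberi and Shameli [1]. They mark each constraint of a laminar family by comparing its capacity with a threshold that depends on its depth. One class of constraints is tracked exactly, through the linear programming form of Bellman's recursion. The other class is enforced in expectation. The thresholds are separated enough for concentration to make the relaxation nearly lossless.

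In our setting, depth is the number of sessions an arm has left, and the constraints say that a paused arm must be in stock before it can be resumed. We first reduce the interaction among the arms to a *ledger* of constant size, which receives a bounded number of signals.

Now consider an arm with one session left. It matters only through the signals it can send. Linear programs over its Bellman polytope summarize it as a *ticket*: a vector that lists, for each kind of signal distribution, the largest probability of sending such a signal. We mark tickets as *heavy* or *light*. Heavy tickets are stored individually in an enlarged ledger. Light tickets are stored only in expectation, by turning each one into a standard *bundle* with a small probability. To round, we serve each bundle with many real light tickets, and a martingale bound shows that they are almost always in stock. This removes one stage from every arm, and we repeat with a much smaller threshold.

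There is one obstacle with no counterpart in [1]. A policy may produce many more tickets than it uses, so the inventory and the accumulated rounding errors are unbounded. We handle this by setting aside a small random fraction of all tickets. Once some kind of signal has become abundant, this reserve meets all future demand for it, and later tickets need not be valued for that purpose.

### 1.3. Further related work

Gupta, Krishnaswamy, Molinaro and Ravi [14] gave the first constant factor for finite-horizon bandits without a martingale assumption. They also showed that forbidding preemption can lose an unbounded factor. Ma [17] extended their model to superprocesses with multi-period actions. For discounted superprocesses, Brown and Smith [6] developed upper bounds and heuristics, and Hadfield-Menell and Russell [15] developed a branch-and-bound method.

The closest approximation schemes are those of Bhalgat, Goel and Khanna [4], Li and Yuan [16], Fu, Li and Xu [10], and Segev and Singla [19]. In our terms they all concern a single session per item. In particular, Li and Yuan obtain $1-\epsilon$ with capacity $1+\epsilon$ for correlated stochastic knapsack with cancellations, which is a special case of our finite-horizon result for $r=1$. The principle that many unlikely events matter only through their total probability is central to [16], and we use it for bundles. Our stage-by-stage elimination replaces the block-adaptive decision trees used in that line of work. The sampling arguments of Section 3.4 follow ideas from [12, 13].

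Variants of Weitzman's search problem [20] with several ways to inspect an alternative have constant-factor approximations [2, 5, 7]. Multiplicative schemes are known for nonobligatory inspection, with one selection [3, 9] and recently with several [22]. Our result for search allows general multi-stage inspection, but its error is additive.

### 1.4. Organization

Section 2 gives an additive scheme for arms that share a bounded ledger. Section 3 derives the multiplicative guarantees for superprocesses and Bayesian bandits. Section 4 lists open questions, and Appendix A treats search with inspection costs. Throughout, $1/\epsilon$ is a sufficiently large integer and all input data are rational.

## 2. Multi-Stage Arms with a Bounded Ledger

This section studies an abstract problem with bounded payoffs, in which the arms interact only through an object of constant size.

### 2.1. Problem description

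A *ledger* is a finite rooted tree with a payoff in $[0,1]$ at each node. Every internal node has one child for each *signal* in a finite alphabet $\Sigma$. It may also have other children and a finite list of *moves*, each of which is a probability distribution over its children. We write $J$ for the height of the ledger and $S$ for its total number of nodes and moves.

There are $n$ independent arms, each with stages $1,\dots,r$. An arm begins each stage in one of finitely many *entry states*, and its first entry state is given. For every entry state $u$ and internal ledger node $h$, the input contains a finite acyclic Markov decision process $G(u,h)$, called a session. Each terminal state of a session is labeled with a signal or is blank. Except in the last stage, it is also labeled with the next entry state of the arm.

A policy starts with the ledger at its root. At a node $h$ it does one of three things.

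- It picks an arm that has a stage left and controls the arm's session $G(u,h)$ until a terminal state is reached. If that state carries a signal, the ledger advances to the corresponding child. Otherwise the ledger stays at $h$.
- It makes a move, and the ledger advances to a random child.
- It stops.

The run also ends when the ledger reaches a leaf. The policy receives the payoff of the final node. We call this an *$r$-stage program* $P$ and write $\operatorname{opt}(P)$ for its optimal expected payoff.

**Theorem 1.** *Given an $r$-stage program $P$ and $\epsilon>0$, one can compute a number $v\ge\operatorname{opt}(P)-\epsilon$ and a randomized policy with expected payoff at least $v$. Computing and running the policy takes time $f(S,r,\epsilon)$ times a fixed polynomial in the input size. Here $f$ is a tower of exponentials of height $O(r)$ with $Sr/\epsilon$ at the top.*

We give every arm an extra stage $0$, whose session ends immediately with a blank. This does not change the optimum.

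### 2.2. Sketch of our approach

We remove the last stage in four steps.

1. Solve linear programs that replace each last session by a ticket.
2. Mark tickets as heavy or light, and define a program with one stage fewer whose ledger stores them.
3. Show that the new program is, up to a small error, a relaxation of the old one.
4. Round any policy for the new program to a policy for the old one.

After $r$ repetitions only a ledger is left, and we solve it by backward induction.

### 2.3. Linear programming formulation of the last session

Fix a finite grid of distributions on $\Sigma$ such that every distribution is within $\ell_1$-distance $\epsilon/J$ of a grid point. A *direction* is a pair $a=(h,p)$ consisting of an internal node and a grid point. Let $\mathcal N$ be the set of directions and $N=|\mathcal N|$.

Let $u$ be an entry state of the last stage and let $a=(h,p)$. In the session $G(u,h)$, with initial state $s_0$, let $y(s)$ denote the probability of reaching state $s$. Let $x(s,\alpha)\ge0$ denote the probability of reaching $s$ and taking action $\alpha$. Consider the program

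$$
\begin{aligned}
\text{maximize}\quad & \lambda=\textstyle\sum_{\sigma\in\Sigma}e_\sigma\\
\text{subject to}\quad & y(s_0)=1,\\
& y(s')=\textstyle\sum_{s,\alpha}x(s,\alpha)\Pr[s'\mid s,\alpha] && s'\ne s_0,\\
& y(s)=\textstyle\sum_\alpha x(s,\alpha) && s\text{ not terminal},\\
& e_\sigma=\textstyle\sum_{s\text{ labeled }\sigma}y(s) && \sigma\in\Sigma,\\
& \|e-\lambda p\|_1\le(\epsilon/J)\,\lambda .
\end{aligned}
\tag{LP}
$$

The last constraint becomes linear with auxiliary variables. Every strategy for the session satisfies the first four constraints. Conversely, the strategy that takes $\alpha$ at $s$ with probability $x(s,\alpha)/y(s)$ realizes any solution of them, by induction in topological order.

Let $c_a(u)$ be the optimum of (LP) rounded down to a multiple of $\epsilon/n$. If (LP) is infeasible, let $c_a(u)=0$.

A *ticket* is a vector $c\in[0,1]^{\mathcal N}$ that can be used once. When the ledger is at $h$, the ticket may be *played* in any direction $a=(h,p)$. It then *fires* with probability $c_a$, and a ticket that fires emits a signal drawn from $p$. Any smaller firing probability can be obtained by discarding the ticket at random instead of playing it.

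Let $P^\circ$ be the program in which an arm that reaches the last-stage entry state $u$ is replaced by the ticket $c(u)$. We say that the ticket *arrives* at that moment.

**Proposition 1.** *We have $\operatorname{opt}(P^\circ)\ge\operatorname{opt}(P)-2\epsilon$. Every policy for $P^\circ$ can be implemented in $P$ with a loss of at most $\epsilon$.*

*Proof.* Take an optimal policy for $P$ whose decisions between sessions depend only on the ledger node and the current entry states. Suppose that at node $h$ it runs a last session, with signal probabilities $e$. If $e=0$, discard the ticket. Otherwise choose a grid point $p$ within $\epsilon/J$ of $e/\|e\|_1$, and let $a=(h,p)$. The strategy is feasible for (LP), so $c_a(u)\ge\|e\|_1-\epsilon/n$. Play the ticket in direction $a$ with firing probability $\min\{c_a(u),\|e\|_1\}$.

Couple the two runs. Each of at most $n$ plays disagrees about whether a signal is sent with probability at most $\epsilon/n$. Each of at most $J$ signals differs with probability at most $\epsilon/J$. Since payoffs lie in $[0,1]$, the first claim follows.

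For the second claim, implement a play by running an optimal solution of (LP) with probability $c_a(u)/\lambda$, and doing nothing if $c_a(u)=0$. The firing probability is then exact, and the signals contribute an error of at most $\epsilon$ as before. ∎

### 2.4. Marking and the relaxed program

Define the following parameters in order:

$$
\rho=\frac{\epsilon}{JN},\qquad M=\frac{4(J+N/\epsilon)}{\rho},\qquad B=N(M+1),\qquad \zeta=\frac{\epsilon}{B},
$$

$$
F=\Big(1+\frac1\zeta\Big)^{N},\qquad \delta=\frac{\epsilon^3}{BF^2},\qquad \beta=\delta^2 .
$$

They depend only on the ledger and on $\epsilon$.

**Marking.** We *convert* a ticket $c$ using a set $A\subseteq\mathcal N$ as follows. Its *mass* is $m=\max_{a\in A}c_a$. If $A$ is empty or $m=0$, the ticket is discarded. Otherwise its *shape* is the vector $\tau$ in which $\tau_a$ is $c_a/m$ rounded down to a multiple of $\zeta$ for $a\in A$, and $\tau_a=0$ for $a\notin A$. There are at most $F$ shapes.

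- If $m\ge\beta$, the ticket is *heavy*. It becomes the ticket $m'\tau$, where $m'$ is $m$ rounded down to a multiple of $\zeta\beta$.
- If $m<\beta$, the ticket is *light*. With probability $m/\delta$ it becomes the ticket $\delta\tau$, called a *bundle*. Otherwise it disappears.

Let $\tilde c$ be the expected result of the conversion, which is $m'\tau$ or $m\tau$ respectively. Then

$$
\tilde c\le c,\qquad\text{and}\qquad \tilde c_a\ge c_a-2\zeta m\quad\text{for all } a\in A. \tag{1}
$$

**The relaxed program $P'$.** At the end of each session in which a ticket arrives, we append a choice of $A$ followed by the conversion. The arm then ends, so $P'$ has one stage fewer than $P$.

A signal of $P'$ is a pair. Its first part is an old signal or a blank, and its second part is a converted ticket or a blank. A pair of two blanks counts as a blank.

The nodes of the new ledger are the histories of signals and moves. A history determines an old ledger node and an inventory of converted tickets. Payoffs and sessions are those of the old node. The available moves are the old moves and the plays of tickets in the inventory. A history is a leaf if any of the following holds:

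- its old node is a leaf;
- more than $B/\beta$ heavy tickets have been received;
- more than $B/(\epsilon\delta)$ bundles have been received.

Each step of the new ledger advances the old node, receives a ticket, or uses one. The new ledger is therefore finite, and its size depends only on $S$ and $\epsilon$.

**The reserve rule.** We use the following rule for choosing conversions. A direction $a$ is *saturated* once the sum of $c_a$ over all tickets that have arrived reaches $M$. When a ticket arrives, let $A$ be the set of directions that were unsaturated just before its arrival.

For each $a\in A$, with probability $\rho$ the ticket is *reserved for $a$* and converted using $\{a\}$. These events are mutually exclusive. If none occurs, the ticket is *ordinary* and is converted using $A$.

Each ticket adds $\max_{a\in A}c_a$ to the running sum of some unsaturated direction. Each direction gains at most $M+1$ before it is saturated. Hence, on every run,

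$$
\text{the masses of all tickets sum to at most } N(M+1)=B. \tag{2}
$$

**Proposition 2.** *Let $\pi$ be a policy for $P^\circ$. There is a policy $\pi'$ for $P'$ that imitates $\pi$, converts tickets by the reserve rule, and loses at most $5\epsilon$.*

*Proof.* The policy $\pi'$ copies the sessions and moves of $\pi$. When $\pi$ plays a ticket $c$ in direction $a$, it proceeds as follows and reports the result to $\pi$.

1. If $a$ was saturated before $c$ arrived, it tosses a coin with bias $c_a$. On heads, it plays tickets reserved for $a$ until one fires. On tails, it reports no firing.
2. Otherwise, if $c$ is ordinary, it plays the converted ticket. If that ticket has disappeared or was discarded, it reports no firing.
3. Otherwise $c$ is reserved, and it reports no firing.

We couple this with a true run of $\pi$. Give each ticket an independent uniform variable $U\in[0,1]$. In the run of $\pi$, a play of the second or third kind fires exactly when $U\le c_a$. A play of the first kind uses a fresh coin, which $\pi'$ shares. Thus the run of $\pi$ does not depend on which tickets are reserved.

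In the run of $\pi'$, an ordinary light ticket becomes a bundle exactly when $U\le m/\delta$. The converted version of an ordinary ticket fires exactly when $U\le\tilde c_a$. These choices give the correct probabilities, because each ticket is played at most once. Reserved tickets use fresh randomness, and we decide in advance whether each would fire. When both runs fire, they emit the same signal.

The two runs obtain the same payoff unless one of four events occurs.

*A reserved ticket fires in the run of $\pi$.* Condition on that run. At most $J$ tickets fire, and each is reserved with probability at most $\rho N$. The probability is at most $J\rho N=\epsilon$.

*A play of the second kind has $\tilde c_a<U\le c_a$.* By (1) and (2), the probability is at most $2\zeta B=2\epsilon$.

*The reserve for some saturated direction $a$ runs out.* Condition on the run of $\pi$ again. Let $X$ count the tickets that are reserved for $a$, survive conversion, and would fire. A ticket that arrives while $a$ is unsaturated contributes to $X$ independently, with probability at least $\rho c_a/2$ by (1). Since $a$ becomes saturated, $\mathbb E X\ge\rho M/2$. At most $J$ firings are requested, and

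$$
\Pr[X<J]\le e^{J}\,\mathbb E e^{-X}\le e^{J-\mathbb E X/2}\le e^{J-\rho M/4}=e^{-N/\epsilon}\le\frac{\epsilon}{N}.
$$

A union bound over the directions gives $\epsilon$.

*Too many tickets are received.* By (2), there are at most $B/\beta$ heavy tickets, and the expected number of bundles is at most $B/\delta$. Markov's inequality bounds the probability by $\epsilon$. ∎

### 2.5. Rounding and concentration

The relaxed program is optimistic, because it reveals in advance which few light tickets are worth playing. We now show that this information has little value.

**Proposition 3.** *Every policy $\pi'$ for $P'$ can be implemented in $P^\circ$ with a loss of at most $6\epsilon$.*

*Proof.* We run $\pi'$ on an imagined copy of the new ledger, and we copy its sessions and old moves. When a real ticket arrives, we convert it privately, using the set $A$ that $\pi'$ chooses.

By (1), a real heavy ticket can imitate its converted version exactly. A real light ticket of mass $m$ and shape $\tau$ can imitate the ticket $m\tau$. We put it in a *stock* for the shape $\tau$, whether or not the private conversion produced a bundle.

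Suppose $\pi'$ plays a bundle of shape $\tau$ in direction $a$. This play should fire with probability $q=\delta\tau_a$.

- If the stock for $\tau$ has total mass less than $\delta$, we *skip* the bundle and report no firing.
- Otherwise we *serve* it. We remove tickets from the stock until their total mass exceeds $\delta-\beta$. Their masses $m_1,\dots,m_\ell$ then sum to at most $\delta$. We play them in direction $a$ with firing probabilities $m_i\tau_a$, and stop at the first firing.

A served bundle fires with probability $q'=1-\prod_i(1-m_i\tau_a)$. This satisfies

$$
q\ \ge\ q'\ \ge\ (\delta-\beta)\tau_a-\tfrac12(\delta\tau_a)^2\ \ge\ (1-2\delta)\,q .
$$

Couple the imagined run with a true run of $\pi'$ until they first disagree about a bundle. Every firing advances the old ledger, so the expected sum of $q$ over all bundle plays is at most $J$. Served bundles therefore cause a disagreement with probability at most $2\delta J\le2\epsilon$. Each skipped bundle causes one with probability at most $\delta$. It remains to count the skipped bundles.

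Fix a shape $\tau$. In the true run of $\pi'$, let $X_t$ be the total mass of the light tickets of this shape among the first $t$ arrivals. Let $Y_t$ be $\delta$ times the number of bundles they produced. Then $D_t=Y_t-X_t$ is a martingale, and a ticket of mass $m$ adds conditional variance at most $\delta m$. The ledger limits the number of bundles, so at the end of the run

$$
\mathbb E D^2\le\delta\,\mathbb E X=\delta\,\mathbb E Y\le\delta^2\Big(\frac{B}{\epsilon\delta}+1\Big)\le\frac{2\epsilon^2}{F^2}.
$$

Doob's $L^2$ inequality gives $\mathbb E\max_t|D_t|\le3\epsilon/F$.

Consider the last skip for this shape while the runs are coupled. Suppose that by then there have been $t$ arrivals, $k_1$ served bundles, and $k_2$ skipped bundles including this one. At most $\delta k_1$ mass has left the stock, so $X_t-\delta k_1<\delta$. Every played bundle was received, so $\delta(k_1+k_2)\le Y_t$. Hence $\delta k_2\le D_t+\delta$.

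Summing over the shapes, skipped bundles cause a disagreement with probability at most $F(3\epsilon/F+\delta)\le4\epsilon$. ∎

The order of the parameters matters here. The number of shapes $F$ is fixed before the bundle size $\delta$. Only the number of possible heavy tickets depends on $\delta$, and heavy tickets need no concentration.

### 2.6. The algorithm and proof of Theorem 1

**Algorithm 1.**

1. Set $P_r=P$.
2. For $j=r,\dots,1$, solve (LP) for every last-stage entry state of $P_j$ and every direction. Form $P_j^\circ$, and set $P_{j-1}=P_j'$.
3. In $P_0$, run the stage-$0$ sessions in index order and convert the tickets by the reserve rule. Then make optimal ledger moves, computed by backward induction.
4. Implement this policy in $P_1,\dots,P_r$ in turn, using Propositions 3 and 1.

*Proof of Theorem 1.* Propositions 1 and 2 give $\operatorname{opt}(P_{j-1})\ge\operatorname{opt}(P_j)-7\epsilon$.

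For $j=1$ we need slightly more. Stage-$0$ sessions of $P_1^\circ$ emit no signals, so some optimal policy for $P_1^\circ$ begins by running all of them in index order. The policy that Proposition 2 builds from it begins exactly as in step 3, and afterwards it makes only ledger moves. The policy of step 3 is at least as good. Its value $v_0$ therefore satisfies $v_0\ge\operatorname{opt}(P)-7r\epsilon$.

The distribution of the ledger node after the conversions can be computed arm by arm, so we can compute $v_0$. Step 4 loses at most $7r\epsilon$. Take $v=v_0-7r\epsilon$, and replace $\epsilon$ by $\epsilon/(14r)$.

One iteration increases the size of the ledger by a bounded number of exponentiations. It enlarges each session by a factor that depends only on the ledger and on $\epsilon$. The entries $c_a(u)$ are multiples of $\epsilon/n$, so the bit lengths of LP solutions do not compound across iterations. This gives the stated running time. ∎

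## 3. Beyond Bounded Payoffs: Superprocesses and Bayesian Bandits

Theorem 1 has an additive error and needs bounded payoffs. In a bandit problem, most of the value may come from a huge reward that is collected with tiny probability. This section removes that difficulty.

### 3.1. Problem description

Each of $n$ independent arms is an explicitly given finite acyclic Markov decision process with a root state. An action has finitely many outcomes. Each outcome specifies the next state and a reward $w\ge0$. A policy performs one action at a time, observes its outcome, and may stop whenever it likes. We consider three models.

**Discounted superprocesses.** Each outcome has a discount factor in $[0,1]$. Its reward is multiplied by the factors of all outcomes so far, including its own.

**Finite-horizon superprocesses.** Each outcome has a nonnegative duration. Its reward counts if the action is completed by time $T$. Durations and $T$ may be written in binary.

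**Bayesian bandits.** This is the finite-horizon model in which each nonterminal state has one action, called a pull, of duration one, and each arm can be pulled $T$ times. A pull in state $u$ earns the posterior mean $\mu(u)$. We assume only that $\mu$ is a nonnegative martingale along each arm. This is the explicit state-space model of [13].

### 3.2. An efficient polynomial-time approximation scheme

**Theorem 2.** *For every $r$ and $\epsilon$, a randomized policy with at most $r$ sessions per arm can be computed and run in time $f(r,\epsilon)\cdot\mathrm{poly}(\text{input size})$, with the following guarantees.*

*(a) In a discounted superprocess, it earns at least $(1-\epsilon)\mathrm{OPT}_r$ in expectation.*

*(b) In a finite-horizon superprocess, it earns at least $(1-\epsilon)\mathrm{OPT}_r$ in expectation by time $(1+\epsilon)T$, where $\mathrm{OPT}_r$ refers to horizon $T$.*

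*(c) In a Bayesian bandit, it earns at least $(1-\epsilon)\mathrm{OPT}_r$ in expectation by time $T$.*

All three parts go through one intermediate model. In the *token problem* with capacity $K$, each outcome uses a nonnegative integer number $z$ of tokens. Its reward counts if the total number of tokens used so far, including these, is less than $K$. The run ends when the total reaches $K$.

### 3.3. Rare large rewards

We need a standard fact about independent processes under joint control.

**Lemma 1.** *Suppose one policy advances two independent finite controlled processes, one step at a time, and then stops. Let $\Phi$ and $\Psi$ be nonnegative functions of the final histories of the first and the second process. Let $\Phi^*$ and $\Psi^*$ be their largest possible expectations when each process is controlled and stopped on its own. Then $\mathbb E[\Phi\Psi]\le\Phi^*\Psi^*$.*

*Proof.* Let $\phi_t$ and $\psi_t$ be the optimal conditional expectations of $\Phi$ and $\Psi$ from the current histories, each process being controlled on its own. A step of the first process leaves $\psi_t$ unchanged and does not increase $\phi_t$ in expectation. The same holds with the roles exchanged. So $\phi_t\psi_t$ is a supermartingale. It starts at $\Phi^*\Psi^*$, and it ends at a value of at least $\Phi\Psi$. ∎

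**Proposition 4.** *For fixed $K$ and $r$, the token problem has an EPTAS for $\mathrm{OPT}_r$.*

*Proof.* Let $g(u,\kappa)$ be the optimal value of a single arm started in state $u$ with capacity $\kappa$. It is computable by dynamic programming and is nondecreasing in $\kappa$. It also bounds the arm's expected future reward under any joint policy, since the other arms can be simulated.

Write $V=\mathrm{OPT}_r$, and let $g_0$ be the largest value of $g(u,K)$ over the roots. Then $g_0\le V\le ng_0$, and we may assume $g_0>0$. We try each scale $2^jg_0$ with $0\le j\le\lceil\log_2n\rceil$, dividing all rewards by it. For one of these scales, $1/2\le V\le1$. Put $H=1/\epsilon$.

*The program.* Consider an action taken with remaining capacity $\kappa$. An outcome with next state $u'$, reward $w$ and $z$ tokens has *worth*

$$
W=\begin{cases}w+g(u',\kappa-z)&\text{if }z<\kappa,\\0&\text{otherwise.}\end{cases}
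$$

The outcome is a *jackpot* if $W>H$. The *credit* of the action is

$$
R=\mathbb E\big[W\,\mathbf 1\{W>H\}+w\,\mathbf 1\{z<\kappa,\ W\le H\}\big].
$$

With each action we toss an independent coin of bias $\min\{1,R/H^2\}$.

The ledger records the tokens used. A session runs one arm and keeps count of its own tokens. It ends in one of three ways.

- If a coin lands heads, it emits *win*, which ends the run with payoff $1$.
- Otherwise, if a jackpot occurs or the capacity is exhausted, it emits *halt*, which ends the run with payoff $0$.
- The policy may end it at any time. It then emits the number of tokens it used, or a blank if it used none.

This is an $r$-stage program whose ledger has size depending only on $K$.

*From the program to the token problem.* Follow any policy for the program, tossing the coins privately. After a jackpot, run that arm alone optimally. This only extends the current session. The expected reward equals the expected sum of the credits, which is at least $H^2\Pr[\text{win}]$. This holds for every scale.

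*From the token problem to the program.* Use the scale with $1/2\le V\le1$, and run an optimal $r$-session policy together with the coins. Let $E$ be the event that a jackpot or heads occurs. On $E$, let $j$ be the arm on which this first happens. Following the policy up to that action gives a policy for the program. Let $p$ be its winning probability.

Until that action, every arm is in a state with $g(u,\kappa)\le H$. Indeed, roots have value at most $1$, other states were entered without a jackpot, and $\kappa$ only decreases. So every credit up to and including that action is at most $H$, and the expected sum of these credits is exactly $H^2p$.

The credits cover all rewards up to that action. If the action produced a jackpot, they also cover the later rewards of arm $j$. If it produced only heads, the later rewards of arm $j$ have conditional expectation at most $H$. Writing $Z_i$ for the total reward of arm $i$, we get

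$$
V\le(H^2+H)\,p+\mathbb E\Big[\mathbf 1_E\sum_{i\ne j}Z_i\Big]. \tag{3}
$$

To bound the last term, fix a partition of the arms into sets $I_1$ and $I_2$. View each set as a separate token problem with capacity $K$ and $r$ sessions per arm. The joint run induces a legal run of each.

In the first process, we also let the controller name the value $\kappa$ that defines jackpots and coins for each action. It may name any value up to the remaining capacity of that process. Let $\Phi$ indicate that a jackpot or heads occurs in $I_1$. Any control of this process can be stopped at the first such occurrence, and after a jackpot that arm can be run alone. This earns at least the expected sum of the credits, and at most $V$. The expected sum of the credits is at least $H\Pr[\text{jackpot}]$, and it is also at least $H^2\Pr[\text{heads}]$. Hence $\Phi^*\le2V/H$.

Let $\Psi$ be the reward of the second process, counting only its own tokens. Then $\Psi\ge\sum_{i\in I_2}Z_i$ and $\Psi^*\le V$. Lemma 1 gives $\mathbb E[\Phi\Psi]\le2V^2/H$.

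Now choose the partition uniformly at random. For $i\neq j$, we have $j\in I_1$ and $i\in I_2$ with probability $1/4$. The last term of (3) is therefore at most $8V^2/H\le8\epsilon V$. It follows that $H^2p\ge(1-9\epsilon)V$.

*The algorithm.* Apply Theorem 1 with error $\epsilon^3$ for each scale. The resulting policy earns at least $H^2v$ in the units of that scale. For the correct scale,

$$
H^2v\ge(1-9\epsilon)V-\epsilon\ge(1-11\epsilon)V .
$$

Return the policy whose guarantee is largest in the original units, and rescale $\epsilon$. ∎

### 3.4. Analysis of the algorithm (proof of Theorem 2)

We prove each part with $O(\epsilon)$ in place of $\epsilon$, which suffices.

*Proof of (a).* Take $K=1$. Let an outcome with discount factor $\gamma$ use one token with probability $1-\gamma$, and no token otherwise. Every policy has the same value in the two models, so Proposition 4 applies. ∎

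*Proof of (b).* Let $Q$ be the total number of states, which bounds the number of actions in a run. Round each duration down to a multiple of $\epsilon T/Q$, and cap it at $2T$. This does not decrease $\mathrm{OPT}_r$. An action completed by time $t<2T$ in the new instance is completed by time $t+\epsilon T$ in the original one.

Put $k=\epsilon^{-4}$, and choose the unit of time so that $T=kQ/\epsilon$. All durations are now integers. Record in each arm's state the time spent on that arm. If an outcome takes this time above $T$, give it reward zero and end the arm. This leaves the optimum for horizon $T$ unchanged.

Let $V(t)$ be the best $r$-session value of the resulting instance for horizon $t$, and put $V^+=V((1+\epsilon)T)$. We claim that

$$
V(t)\le\frac{4t}{\epsilon T}\,V^+\qquad\text{for all } t\ge T. \tag{4}
$$

To see this, run an optimal policy for horizon $t$. Keep each arm independently with probability $q=\epsilon T/(2t)$, and only simulate the others. This creates no new sessions, and the simulated run is independent of the kept set. Given that run and an arm $i$, the actions of the other kept arms that are completed by time $t$ have expected total duration at most $\epsilon T/2$. So with probability at least $q/2$, arm $i$ is kept and those actions take at most $\epsilon T$. In that case all counted rewards of arm $i$ are really collected by time $(1+\epsilon)T$. This proves (4).

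Now let every unit of time carry a token independently with probability $k/T$. An outcome of duration $d$ then uses a binomial number of tokens. Put $K=(1+2\epsilon)k$, and let $X$ be the time of the $K$-th token. In the token problem, a reward counts exactly when its action is completed before $X$. The variable $X$ is negative binomial, with

$$
\mathbb E X=(1+2\epsilon)T,\qquad \operatorname{Var}X\le KT^2/k^2\le2\epsilon^4T^2 .
$$

Let $L$ be the event $|X-\mathbb E X|\ge\epsilon T$. Then

$$
\Pr[L]\le2\epsilon^2,\qquad \mathbb E\Big[\frac XT\,\mathbf 1_L\Big]\le2\Pr[L]+\frac{\operatorname{Var}X}{\epsilon T^2}\le6\epsilon^2 .
$$

A policy may ignore the tokens, so the optimum of the token problem is at least $(1-2\epsilon^2)V^+$. Proposition 4 gives a policy with token value at least $(1-O(\epsilon))V^+$. We run it until time $(1+3\epsilon)T$, drawing the tokens privately.

This collects every counted reward unless $X>(1+3\epsilon)T$. Conditioned on the positions of all tokens, the policy is an ordinary $r$-session policy, so its expected counted reward is at most $V(X)$. By (4), the loss is at most

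$$
\mathbb E\big[V(X)\,\mathbf 1\{X>(1+3\epsilon)T\}\big]\le\frac4\epsilon\cdot6\epsilon^2\,V^+=24\epsilon V^+ .
$$

Since $V^+\ge\mathrm{OPT}_r$, the policy earns $(1-O(\epsilon))\mathrm{OPT}_r$ by time $(1+4\epsilon)T$ in the original instance. ∎

For part (c), we show that in a Bayesian bandit no single step can be worth much more than the average.

**Lemma 2.** *For every $r$-session policy in a Bayesian bandit and every $t\le2T$, the expected reward of the $t$-th pull is at most $64\,\mathrm{OPT}_r/T$.*

*Proof.* Consider the first $t$ pulls. *Flag* arm $i$ just before its first pull that is either its own $(\lfloor T/4\rfloor+1)$-st pull or the $t$-th pull overall. Let $\mu_i$ be its posterior mean at that moment, and let $\mu_i=0$ if it is never flagged. The arm that receives pull $t$ has been flagged by then. Optional stopping therefore shows that the expected reward of pull $t$ is at most $\sum_i\mathbb E\mu_i$.

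Define a policy for horizon $T$ as follows. Keep each arm independently with probability $1/16$, and simulate the others. As soon as a kept arm is flagged, pull it for all the remaining time. This policy has at most $r$ sessions per arm, because the simulated policy was about to pull that arm.

For the analysis, extend the simulated run through step $t$. It is independent of the kept set. Given this run and an arm $i$, the other kept arms receive at most $T/8$ pulls in expectation. So with probability at least $1/32$, arm $i$ is kept and the other kept arms receive at most $T/4$ pulls.

Suppose this happens and $i$ is flagged. Then no other kept arm is flagged earlier, and at most $T/2$ real pulls precede the flag. The policy therefore commits to $i$ for at least $T/2$ pulls, each with conditional mean $\mu_i$. Hence

$$
\mathrm{OPT}_r\ge\frac T2\cdot\frac1{32}\sum_i\mathbb E\mu_i . \qquad ∎
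$$

*Proof of (c).* Take the policy from part (b) and stop it after $T$ pulls. At most $\epsilon T$ pulls are lost. By Lemma 2, their total expected reward is at most $64\epsilon\,\mathrm{OPT}_r$. ∎

### 3.5. Discussion: a growing number of sessions

For fixed $\epsilon$, the function $f$ is a tower of height $O(r)$. The algorithm therefore remains polynomial for $r\le c\log^*n$, where $c>0$ is a small absolute constant.

The dependence on $r$ arises because each elimination turns all possible heavy tickets into signals for the preceding stage. The number of actions inside a session plays no such role, since it affects only the size of (LP). This is why Theorem 2 applies to arms of any depth once the number of sessions is bounded.

## 4. Conclusion

We gave efficient approximation schemes for bandit superprocesses and Bayesian bandits with a bounded number of sessions per arm. These include irrevocable Bayesian bandits with one play per step, and the unrestricted optimum for superprocesses with a bounded number of stages. The method of [1], which tracks a few quantities exactly and the others in expectation, thus applies to an inventory of paused projects as well as to a tree of capacities.

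The main open question is whether a number of sessions depending only on $\epsilon$ always suffices to come within $1-\epsilon$ of the unrestricted optimum in a Bayesian bandit. By Theorem 2, a positive answer would give an EPTAS for that problem in full generality. It would also be interesting to reduce the dependence on $r$, and to allow several simultaneous plays.

## Appendix A. Pandora's Box with Multi-Stage Inspection

In the search problem, each arm is a finite acyclic Markov decision process whose actions have nonnegative costs. Some actions are *selections*, which end the arm and pay a value in $[0,1]$. At most $k$ selections are allowed. The utility is the total selected value minus the total cost.

If every arm can take at most $r$ actions, including its selection, then $\mathrm{OPT}_r$ is the optimal utility over all policies. This covers partial inspection [2] and the constant-depth instances of the models in [5, 7] under a cardinality constraint.

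**Theorem 3.** *For every $k$, a policy with expected utility at least $\mathrm{OPT}_r-\epsilon k$ can be computed in time $f(r,\epsilon)\cdot\mathrm{poly}(\text{input size})$.*

*Proof.* As in [1], we treat small and large capacities separately. We prove the bound with error $2\epsilon k$.

*Small capacity, $k\le\epsilon^{-3}$.* Delete every action that costs more than $1$. A policy that would take such an action can simulate the arm from then on, and it saves more than the arm could pay.

Replace each cost $c$ by one cost unit incurred with probability $c$. Replace each value $w$ by one value unit earned with probability $w$. Expected utilities are unchanged.

The ledger records cost units, selections and value units. Each session reports its own totals, and it is blank if they are all zero. A session offers no selection once $k$ selections have been made. The run ends as soon as the cost units reach $k/\epsilon$. The size of this ledger depends only on $\epsilon$.

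An optimal policy has nonnegative expected utility, so its expected cost is at most $k$. It therefore reaches the limit on cost units with probability at most $\epsilon$, and stopping there loses at most $\epsilon k$ in expectation. Utilities now lie in $[-k/\epsilon,k]$. Map this interval affinely onto $[0,1]$ and apply Theorem 1 with error $\epsilon^2/2$. This loses at most another $\epsilon k$.

*Large capacity, $k>\epsilon^{-3}$.* Describe each arm by the flow constraints of (LP), with stopping allowed at every state. Maximize the total expected utility subject to at most $(1-\epsilon)k$ selections in expectation. Running any policy with probability $1-\epsilon$ gives a feasible solution, so the optimum is at least $(1-\epsilon)\mathrm{OPT}_r$. In an optimal solution every arm has nonnegative expected utility, since it could otherwise be left untouched.

Run the resulting single-arm strategies one after another, and stop after $k$ selections. Whether an arm is reached does not depend on its own outcomes. By Chebyshev's inequality, it is missed with probability at most $k/(\epsilon k)^2\le\epsilon$. The expected utility is therefore at least $(1-\epsilon)^2\,\mathrm{OPT}_r\ge\mathrm{OPT}_r-2\epsilon k$. ∎
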